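# The number of primitive subsets of $\{1,\dots,n\}$ is $\alpha^{n+O(n^\epsilon)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelo proved the conjecture of Cameron and Erdős that $\{1,\dots,n\}$ has $\alpha^{n+o(n)}$ primitive subsets, for some constant $\alpha$. The best published bound for the error in the exponent is $n^{1-o(1)}$. We reduce it to $O(n^\epsilon)$ for every $\epsilon>0$. We also show that the least element of a typical primitive set is $n/(\log n)^{1+o(1)}$, and we find the speed of convergence of Angelo's approximations to $\alpha$.

&nbsp;

Write $f(n)$ for the number of primitive subsets of $[n]=\{1,\dots,n\}$, those in which no member is a multiple of another. Cameron and Erdős [1] conjectured that $f(n)^{1/n}$ has a limit $\alpha$, and Angelo [2] proved this. He compared $f(n)$ with the number $f(n,k)$ of *$k$-core* sets, in which only the integer ratios composed of the first $k$ primes $p_1,\dots,p_k$ are forbidden. He showed that $f(n,k)^{1/n}$ has a limit $\alpha_k$, and that $\alpha_k$ decreases to $\alpha$.

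Liu, Pach and Palincza [3] and McNew [4] showed that $\alpha$ is computable, and their bounds together give $1.5729<\alpha<1.5745$. McNew also proved
$$\log f(n)=n\log\alpha+O\Big(n\exp\big(-(1-\epsilon)\sqrt{\log n\log\log n}\big)\Big).$$
Davis [5] recently obtained the same error term for other divisibility conditions. We prove the following.

**Theorem:** *Fix $0<\epsilon<1/4$.*

*(a) $f(n)=\alpha^{n+O(n^\epsilon)}$.*

*(b) In all but $o(f(n))$ primitive subsets of $[n]$, the least element lies between $n/(\log n)^{1+\epsilon}$ and $10n/\log n$.*

*(c) We have $f(n,k)\sim f(n)$ if $p_k\ge(\log n)^{1+\epsilon}$, and $f(n,k)/f(n)\to\infty$ if $p_k\le\frac1{10}\log n$. Moreover $\alpha_k-\alpha=\exp(-k^{1+o(1)})$.*

The exponent $\epsilon$ in (a) cannot be made negative. Indeed $f(p)=2f(p-1)-1$ for every prime $p$, so $f(n)$ is not asymptotic to any $C\alpha^n$.

**Proof:** Call a set closed under taking divisors a *down-set*. Taking the minimal elements of the complement is a bijection from down-sets to primitive sets. For a set of primes $\mathcal P$, a *$\mathcal P$-number* is a positive integer with all its prime factors in $\mathcal P$. Everything will follow from one estimate.

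> $(*)$ Let $n$ be large in terms of $\epsilon$, let $T\le n$, and let $\mathcal P$ be a finite set of primes containing all primes up to $\log n$. Let $D$ be a uniformly random down-set of the $\mathcal P$-numbers up to $T$. Then $\mathbb P(j\in D)\ge 1/2$ for every $\mathcal P$-number $j\le T/(\log n)^\epsilon$.

The hard case is when $j$ is divisible by high powers of all the small primes. Near such a number the integers look like a lattice of high dimension. The boundary of $D$ is a tilted random surface, which entropy pushes away from the wall at $T$. We must show that this surface is too stiff to be pushed far. The proof has eight parts.

Part 1: $(*)$ implies the theorem.

Part 2: Basic inequalities for a translation invariant model.

Part 3: Two random down-sets can be coupled so that every crossing costs entropy.

Part 4: Under an entropy hypothesis (W), neighbouring columns of the model interact.

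Part 5: Under (W), a sparse sample says almost nothing about the other points.

Part 6: (W) holds.

Part 7: Every measure close to the model prefers lower points to nearby higher ones.

Part 8: $(*)$ holds.

Several ideas are adapted from elsewhere. The log-concavity of heights and the principle that crossing surfaces waste entropy come from Sheffield [7]. The coupling in part 3 is the one behind the transport proof of the four functions theorem [8]. Part 5 follows the strategy of Hutchcroft [9] and Hermon and Hutchcroft [10] for critical percolation. Inequality (10) is a form of the pinning lemma [11], and (9) uses the extremal minimizer argument of [12].

We first fix notation. For a finitely supported probability measure $\lambda$ on sets $D$, put $\lambda[x]=\lambda(x\in D)$, and let $\mathrm{Cov}_\lambda(x,y)$ be the covariance of $1_{x\in D}$ and $1_{y\in D}$. Entropy is $H$, relative entropy is $\mathrm{KL}$, and $a_\pm=\max(\pm a,0)$.

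Write $\lambda\preceq\lambda'$ if $\lambda(A)\lambda'(B)\le\lambda(A\cap B)\lambda'(A\cup B)$ for all sets $A,B$. This relation survives conditioning $\lambda$ on $D\cap S=A$ and $\lambda'$ on $D\cap S=B$, whenever $A\subseteq B$. The four functions theorem [6] says that it extends to families:
$$\lambda(\mathcal A)\lambda'(\mathcal B)\le\lambda\{A\cap B:A\in\mathcal A,B\in\mathcal B\}\ \lambda'\{A\cup B:A\in\mathcal A,B\in\mathcal B\}.$$
In particular, increasing events are at least as likely under $\lambda'$ as under $\lambda$. Call $\lambda$ *FKG* if $\lambda\preceq\lambda$. Increasing functions are then positively correlated. Uniform measures on down-sets are FKG.

For an FKG measure, conditioning on $1_{y\in D}$ leaves a nonnegative covariance, so
$$\mathrm{Cov}(x,z)\ge \mathrm{Cov}(x,y)\,\mathrm{Cov}(y,z).\tag{1}$$
Next let $\lambda,\lambda'$ be measures on down-sets, comparable under $\preceq$ in either direction, and put $\Delta(x)=|\lambda'[x]-\lambda[x]|$. If $x$ is below $y$ in the partial order, then
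$$\Delta(y)\ge\lambda[y]\,\Delta(x),\qquad \Delta(x)\ge(1-\lambda[x])\,\Delta(y).\tag{2}$$
For the first inequality, write $\lambda[y]=\lambda[x]\,\lambda(y\in D\mid x\in D)$ and note that both factors move in the same direction when $\lambda$ is replaced by $\lambda'$. The second follows by taking complements.

**Proof of part 1:**

Put $y=(\log n)^{1+\epsilon}$. In the setting of $(*)$, suppose that $\mathcal P$ contains all primes up to $y$ and that $j\le T/y$. We claim that
$$\mathbb P(j\notin D)\le n^{-2}.\tag{3}$$
There are at least $3\log n$ primes $q_1,q_2,\dots$ in $(\log n,(\log n)^{1+\epsilon/2}]$ that do not divide $j$. If $j\notin D$, then no $jq_i$ is in $D$. Consider the probability that $jq_i\notin D$, given that $jq_1,\dots,jq_{i-1}\notin D$. By FKG it can only increase if we condition on $D$ having no multiples of $q_1,\dots,q_{i-1}$ at all. That conditioning just deletes these primes from $\mathcal P$. So the probability is at most $1/2$, by $(*)$ with $\epsilon/2$. This proves (3).

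By (3), a random down-set of $[n]$ contains all integers up to $n/y$ with probability $1-o(1)$. Now put $z=\frac1{10}\log n$. The primes $q\in(n/2z,n/z]$ have disjoint sets of multiples in $[n]$, each of size less than $2z$. Given the rest of $D$, such a set misses $D$ with probability at least $2^{-2z}\ge n^{-1/5}$. Hence with probability $1-o(1)$ some such $q$ is not in $D$. This proves (b).

The $k$-core sets correspond to the sets $D\subseteq[n]$ that are closed under division by $p_1,\dots,p_k$. As in [2], split $[n]$ into classes $\{dR\}$, where $R$ is a fixed integer coprime to $p_1\cdots p_k$ and $d\le n/R$ is $p_k$-smooth. A random such $D$ consists of independent uniform down-sets of the classes. If $p_k\ge y$, then by (3) it contains every integer up to $n/y$ with probability at least $1-1/n$. In that case it is a down-set of $[n]$. Thus $f(n)\sim f(n,k)$.

In the other direction, let $p=p_{k+1}$, and let $R\in(n/2p,n/p]$ be coprime to $p_1\cdots p_{k+1}$. The class of $pR$ is a singleton, and the class of $R$ has fewer than $2p$ elements. So the events "$pR\in D$ and $R\notin D$" have probability at least $4^{-p}$, and they are independent. If there are $W$ such integers $R$, then $f(n)\le f(n,k)\exp(-4^{-p}W)$. Counting only prime $R$ gives the second claim of (c). Letting $n\to\infty$ gives $\log(\alpha_k/\alpha)\ge4^{-p}/(2p^2)$.

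For $p_k$-smooth $d$, let $e^{\phi(d)}$ be the factor by which the number of primitive sets of $p_k$-smooth numbers grows when the bound rises from $d-1$ to $d$. Then $0\le\phi(d)\le\log 2$, and $\log f(n,k)$ is the sum of $\phi$ over the smooth parts of $1,\dots,n$. By Möbius inversion, $\phi(d)=\sum_{i\mid d}\phi^*(i)$ with $|\phi^*(d)|\le2^{\omega(d)}$. Therefore
$$\log f(n,k)=\sum_d\phi^*(d)\lfloor n/d\rfloor,\qquad\log\alpha_k=\sum_d\phi^*(d)/d,$$
with sums over $p_k$-smooth $d$. The fractional part of $n/d$ is at most $(n/d)^\epsilon$, so
$$|\log f(n,k)-n\log\alpha_k|\le n^\epsilon\prod_{p\le p_k}\Big(1+\frac2{p^\epsilon-1}\Big)\le n^\epsilon\exp\big(O(p_k^{1-\epsilon})\big).$$
Since $y^{1-\epsilon}=o(\log n)$, we get
$$\log f(n)=n\log\alpha_k+O(n^{2\epsilon})\qquad\text{whenever } y\le p_k\le8y.\tag{4}$$

The least prime above $(2\log n)^{1+\epsilon}$ is admissible in (4) for both $n$ and $n^2$. Hence $n^{-1}\log f(n)-n^{-2}\log f(n^2)=O(n^{2\epsilon-1})$. Summing along $n,n^2,n^4,\dots$ proves (a), since $\epsilon$ is arbitrary. Finally, (a) and (4) with $n=\lfloor\exp(p_k^{1/(1+\epsilon)})\rfloor$ give the upper bound for $\alpha_k-\alpha$.

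**Proof of part 2:**

Fix $n$ and $\mathcal P$ as in $(*)$, and put $M=\lceil\log^2n\rceil$. We work in the group
$$G=(\mathbb Z/nM\mathbb Z)^{\mathcal P}\times\tfrac1n\mathbb Z,$$
written multiplicatively. The last coordinate $\ell(x)$ is the *height* of $x$. Identify $p\in\mathcal P$ with the element whose $p$-coordinate is $1$, whose other cyclic coordinates are $0$, and whose height is $\lceil n\log p\rceil/n$. Order $G$ by declaring $x\le xj$ for all $\mathcal P$-numbers $j$. Down-sets of $G$ are always assumed to contain all sufficiently low points and no sufficiently high points.

A *window* is a set $\{x:a\le\ell(x)<a+1\}$. All windows have the same size, which we call $N$. A *column* is a chain $\{2^ix:i\in\mathbb Z\}$. It meets each window in one or two points.

A down-set has *width $h$* if it contains every point of height less than $-h$ and none of height greater than $h$. Let $e^{NF(h)}$ be the number of these. Let $V(D)$ be the sum of $|\ell(x)|$ over the symmetric difference of $D$ and $\{\ell<0\}$. Our model is the measure
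$$\mu(D)=\mu_{b,m}(D)=Z^{-1}e^{-mV(D)}$$
on down-sets of width $b$, where $m\ge0$ will be very small. Restricting the sum defining $Z$ to width $h$ gives
$$H(\mu)\ge\log Z\ge N\big(F(h)-2mh^2\big)\qquad(1\le h\le b).\tag{5}$$

*The profile.* Let $\mu^a$ be $\mu$ shifted upwards by $a\in\frac1n\mathbb Z$. Adding a point $x$ to $D$ multiplies its $\mu^a$-weight by $e^{m(a-\ell(x))}$, so $\mu^a\preceq\mu^{a'}$ for $a\le a'$. Hence $\mu[x]=u(\ell(x))$ for a nonincreasing function $u$, which we interpolate linearly to $\mathbb R$. The symmetry $D\mapsto\{x^{-1}:x\notin D\}$ gives $u(-\tau)=1-u(\tau)$.

Apply the four functions theorem to $\mu^{-\ell(2)}\preceq\mu$ and the events $x\in D$ and $x/2\in D$. It gives $u(\tau+\ell(2))u(\tau-\ell(2))\le u(\tau)^2$ for $\tau\in\frac1n\mathbb Z$. Since $u(0)=1/2$, this log-concavity shows that, for $L\ge1$,
$$u(L)\le1/4\quad\text{implies}\quad u(\tau)\le2^{-\tau/(2L)}\ \text{ for all }\tau\ge0.\tag{6}$$

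*The cost of raising many points.* For $m>0$, any measure $\nu$, any finite $S\subset G$ and any positive $a\in\frac1n\mathbb Z$,
$$\sum_{x\in S}\nu[x]\le\sum_{x\in S}u(\ell(x)-a)+\frac{\mathrm{KL}(\nu|\mu)}{ma}.\tag{7}$$
To see this, put $\Phi=ma|D\cap S|$ and let $\tilde\mu$ be proportional to $e^\Phi\mu$. Then $\mathbb E_\nu\Phi-\mathrm{KL}(\nu|\mu)\le\log\mathbb E_\mu e^\Phi\le\mathbb E_{\tilde\mu}\Phi$, and $\tilde\mu\preceq\mu^a$.

*Confinement.* Let $B\subseteq B'$ be down-sets and let $Y$ be a random down-set with $\mathbb E(|B\setminus Y|+|Y\setminus B'|)=wN$. Then
$$H(Y)\le\log\#\{\text{down-sets }D:B\subseteq D\subseteq B'\}+O(N\sqrt w).\tag{8}$$
Indeed, $Y$ is determined by $(Y\cup B)\cap B'$ together with one integer correction for each column. An integer variable $\xi$ has entropy $O(\sqrt{\mathbb E|\xi|})$, and Cauchy–Schwarz gives (8).

*Flat bands are best.* If $j$ is a $\mathcal P$-number with $\ell(j)\le2h-1$, then for every down-set $B$,
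$$\#\{\text{down-sets }D:B\subseteq D\subseteq jB\}\le e^{NF(h)}.\tag{9}$$
Call the left side $\zeta(B)$. It is translation invariant, and it is bounded because $|jB\setminus B|=N\ell(j)$. The four functions theorem for counting measure gives $\zeta(B)\zeta(B')\le\zeta(B\cap B')\zeta(B\cup B')$. So a union of two maximizers of $\zeta$ is a maximizer. If a maximizer has greatest height $\tau$, then $\{\ell\le\tau\}$ is a finite union of its translates. This flat set is therefore a maximizer, and (9) follows.

*Samples.* Give the points of $G$ independent uniform times in $[0,1]$. Only the finitely many points whose membership is in doubt matter. The *sample at time $t$* of a random set $Y$ consists of the points with time at most $t$, together with the information of which of them lie in $Y$. Given the sample, let $q_t(x)$ be the probability that $x\in Y$, and let $\mathrm{Cov}_t$ be the covariance.

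If $Y$ has an FKG law, then $\mathbb E\,\mathrm{Cov}_t(x,y)$ is nonincreasing in $t$, because $q_t(x)$ and $q_t(y)$ are increasing in the sampled values. Revealing $y$ changes the martingale $q_t(x)$ by an amount of variance at least $\mathrm{Cov}_t(x,y)^2$. Hence
$$\int_0^1\sum_y\mathbb E\big[\mathrm{Cov}_t(x,y)^2\big]\,dt\le1.\tag{10}$$

**Proof of part 3:**

Let $\lambda,\lambda'$ be comparable FKG measures on down-sets, possibly equal. Call the smaller one $\lambda_\cap$ and the larger one $\lambda_\cup$. Let $\nu$ be any measure with $\mathrm{KL}(\nu|\lambda)<\infty$.

We build $X\sim\nu$ and $Y\sim\lambda'$ together, deciding the points in the order of their times. Let $\tilde q_t$ and $q_t$ be the conditional probabilities for $X$ and $Y$, each given its own sample. When the time of $z$ comes, draw an independent uniform $U_z\in[0,1]$. Put $z$ in $X$ if $U_z<\tilde q(z)$, and in $Y$ if $U_z<q(z)$. Write $g_t=\tilde q_t-q_t$.

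Let $q^\cup_t$ be the conditional probabilities for $\lambda_\cup$ given the sample of $X\cup Y$. Define $q^\cap_t$ likewise from $\lambda_\cap$ and $X\cap Y$. Put
$$e_t(z)=\big|q^\cup_t(z)-\max(\tilde q_t(z),q_t(z))\big|+\big|q_t^\cap(z)-\min(\tilde q_t(z),q_t(z))\big|.$$
We claim that
$$\int_0^1\sum_z\mathbb E\big[e_t(z)^2\big]\,dt\le\mathrm{KL}(\nu|\lambda).\tag{11}$$

When $z$ is decided, it enters $X\cup Y$ with probability $\max(\tilde q,q)$ and $X\cap Y$ with probability $\min(\tilde q,q)$. These two numbers are $\tilde q$ and $q$ in some order. Let $\mathrm{kl}$ denote relative entropy between Bernoulli laws, and evaluate each term just before $z$ is decided. The chain rule gives
$$\sum_z\mathbb E\Big[\mathrm{kl}\big(\max(\tilde q,q)\,|\,q^\cup\big)+\mathrm{kl}\big(\min(\tilde q,q)\,|\,q^\cap\big)\Big]=\mathbb E\log\frac{\nu(X)\lambda'(Y)}{\lambda_\cup(X\cup Y)\lambda_\cap(X\cap Y)}.$$
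The denominator is at least $\lambda(X)\lambda'(Y)$, so the right side is at most $\mathrm{KL}(\nu|\lambda)$. By Pinsker's inequality each bracket is at least $e(z)^2$. The time of $z$ is uniform, and $e_t(z)=0$ after it. This proves (11).

Put $\Delta^+=q_t^\cup-q_t$ and $\Delta^-=q_t-q_t^\cap$. Conditioning preserves $\preceq$, so both functions satisfy (2) with $q_t$ in place of $\lambda[\cdot]$. Also $|\Delta^\pm-(g_t)_\pm|\le e_t$.

Given $0<c<1/2$ and a prime $p$, say that the columns $C$ and $pC$ are *linked* at time $t$ if some $z\in C$ has $q_t(z)\le1-c$ and $q_t(pz)\ge c$. Let $\hat e_t(x)$ be the maximum of $e_t$ on the column of $x$. If the columns of $x$ and $y$ are joined by a chain of $2s$ links, then
$$\min\big(g_t(x)_-,\,g_t(y)_+\big)\le2c^{-4s}\big(\hat e_t(x)+\hat e_t(y)\big).\tag{12}$$
Indeed, both points $z$ and $pz$ of a link have $q_t\in[c,1-c]$. By (2), moving to such a point from any comparable point loses at most a factor $c$ in $\Delta^\pm$. Following the chain from $y$, we reach a point $z$ in the column of $x$ with $\Delta^+(z)\ge c^{4s}\Delta^+(y)$ and $\Delta^-(z)\ge c\Delta^-(x)$. One of $g_t(z)_\pm$ vanishes, so one of $\Delta^\pm(z)$ is at most $e_t(z)$. This gives (12).

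**Proof of part 4:**

From now on $P$ denotes a power of two. Let $K=K(P)$ be either $(\log P)^{1/2}$, or $P^\theta$ for a fixed $0<\theta\le1/2$. In parts 4 and 5 we assume that widening a band gains a little entropy: for all large $P\le\log n$,
$$F(h+1)-F(h)\ge\exp\Big(-\frac P{K\log P}\Big),\qquad\text{where } h=\tfrac12\log P+1.\tag{W}$$
Put
$$\delta=\delta(P)=\exp\Big(-\frac P{\sqrt K\log P}\Big).$$
Both $P$ and the right side of (W) are of the form $\delta^{o(1)}$.

Take a large power of two $P_*\le\log n$, and let $\mu=\mu_{b,m}$ with
$$m=\delta(P_*),\qquad\tfrac12\log P_*+2\le b\le2P_*.$$
Implied constants, and the meaning of "large", may depend on the function $K$ and on the integer $s$ below. They never depend on $n$, $\mathcal P$, $P_*$ or $b$.

Call $P\le P_*$ *good* if $u(P^2)\le1/4$. Certainly $P_*$ is good. For good $P$, (6) has two consequences.

- The sum of $\min(\mu[x],1-\mu[x])$ over $|\ell(x)|>P^3/2$ is $o(\delta N)$.
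- If $\nu$ is $\mu$ conditioned on the sample at time $t$, then $\mathbb E\,\mathrm{KL}(\nu|\mu)\ll tP^2N$. Indeed, this mean is the entropy of the sampled values given their positions.

We prove the following.

> Let $P$ be large and good, $c=\delta^5$, $t\le\delta^{12}$, and let $p\le P$ be prime. For $Y\sim\mu$, the expected number of columns $C$ not linked to $pC$ at time $t$ is at most $\delta N$.

Put $j=2p$ and $w_t(x)=\min(1-q_t(x),q_t(jx))$. We first show that $w_t$ is not too small on average, for any $t\le\delta$. The set $B=\{x:1-q_t(x)\le q_t(jx)\}$ is a down-set. Given the sample, the mean of $|B\setminus Y|+|Y\setminus jB|$ is exactly $\sum_xw_t(x)$. Write $\sum_x\mathbb Ew_t(x)=wN$. Applying (8) and (9) given the sample, and using (5), we obtain
$$F(h+1)-2m(h+1)^2\le H(\mu)/N\le O(tP^2)+F(h)+O(\sqrt w).$$
Since $m,t\le\delta$, (W) gives $w\ge\delta$. The points with $|\ell(x)|\le P^3$ contribute at least half of the sum.

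Now let $\nu$ be any measure, and let $S$ be the set of $x$ with
$$|\ell(x)|\le P^3,\qquad\nu[x]>1-c,\qquad\nu[jx]<c.$$
Use part 3 with $\lambda=\mu$ and $\lambda'=\mu^a$. Take $a$ uniform in $[-2P^3,2P^3]\cap\frac1n\mathbb Z$ and $t$ uniform in $[0,\delta]$. By translation invariance, every $x\in S$ has $\mathbb Ew_t(x)\ge\delta/(10P^3)\ge\delta^2$.

Suppose that $1-\tilde q_t(x)$ and $\tilde q_t(jx)$ are both at most $w_t(x)/2$. Then $g_t(x)\ge w_t(x)/2$ and $g_t(jx)\le0$, so (2) gives
$$e_t(jx)\ge\Delta^+(jx)\ge w_t(x)\Delta^+(x)\ge w_t(x)^2/2-e_t(x).$$
In all cases, therefore,
$$w_t(x)^2\le2\big(e_t(x)+e_t(jx)\big)+2\big(1-\tilde q_t(x)+\tilde q_t(jx)\big).$$
For $x\in S$, the left side has mean at least $\delta^4$ and the last term has mean at most $4\delta^5$. Hence $\mathbb E[e_t(x)^2+e_t(jx)^2]\gg\delta^8$, and (11) gives $|S|\ll\delta^{-9}\mathrm{KL}(\nu|\mu)$.

Apply this bound with $\nu$ equal to $\mu$ conditioned on the sample at a time $t\le\delta^{12}$. It shows that the expected number of $x$ with $q_t(x)>1-c$ and $q_t(2px)<c$ is $o(\delta N)$. Here the points with $|\ell(x)|>P^3$ are handled by Markov's inequality and the first consequence above. If $C$ is not linked to $pC$, then the highest $x\in C$ with $q_t(x)>1-c$ is such a point. This proves the claim.

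**Proof of part 5:**

Keep this setting, fix an integer $s\ge32$, and put $\rho=\rho(P)=\delta^{50s}$. We prove the following.

> Every large $P\le P_*$ is good. For $Y\sim\mu$, every window $I$ and every $t\le\rho$,
> $$\frac1N\sum_{x\in I}\mathbb E\big|q_t(x)-\mu[x]\big|\ll\sum_{i\ge0}K(2^iP)^{-s/8}.\tag{13}$$

For either choice of $K$, the right side tends to $0$ as $P\to\infty$.

There are $d\asymp P/\log P$ primes in $(P/2,P]$. Let $r_1$ and $r_2$ each be a product of $s$ of them, all chosen uniformly and independently, and put $r=r_1/r_2$. Define
$$\langle\Phi(x,y)\rangle=\frac1N\sum_{x,y\in I}\mathbb P(y=xr)\,\Phi(x,y).$$
For $\varphi\ge0$ supported on $I$, Cauchy–Schwarz gives
$$\langle\varphi(x)\varphi(y)\rangle=\frac1N\sum_z\big(\mathbb E\varphi(zr_1)\big)^2\gg\Big(\frac1N\sum_{x\in I}\varphi(x)\Big)^2,\tag{14}$$
because the relevant $z$ lie in $s+1$ windows.

*Covariances are small.* Put $\rho'=\rho(2P)$. By (10) there is a time $t\le\rho'$ at which $\chi=N^{-1}\sum_{x,y\in I}\mathrm{Cov}_t(x,y)^2$ has mean at most $1/\rho'$. Consider the symmetric matrix $A(x,y)=\mathbb P(y=xr)\mathrm{Cov}_t(x,y)^2$ on $I$. Let $l$ be the least even integer above $\log(1/\rho')$, so that $l/d\ll K^{-1/2}$.

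A product of $ls$ of our random primes takes any given value with probability at most $(ls/d)^{ls}$. The same is then true of a product of $l$ independent copies of $r$. By Jensen's inequality on the spectrum of $A$, and then by (1),
$$\langle\mathrm{Cov}_t^2\rangle^l\le\frac1N\sum_{x,y\in I}A^l(x,y)\le(ls/d)^{ls}\chi.$$
Taking $l$-th roots and expectations gives $\mathbb E\langle\mathrm{Cov}_t^2\rangle\ll K^{-s/2}$. By Cauchy–Schwarz and monotonicity in $t$,
$$\mathbb E\langle\mathrm{Cov}_\rho\rangle\le\mathbb E\langle\mathrm{Cov}_{\rho'}\rangle\ll K^{-s/4}.\tag{15}$$

*From $\rho'$ to $\rho$.* Suppose that $P$ is large and good. Let $\lambda$ and $\nu$ be $\mu$ conditioned on the samples of one random set at times $\rho'$ and $\rho$. Put $\eta(x)=\nu[x]-\lambda[x]$. Run part 3 with $\lambda'=\lambda$ and fresh times, and take $t$ uniform in $[0,\delta^{13}]$.

After averaging over $\lambda$, the function $q_t$ of this coupling has the law that it has for $\mu$ at a time at most $\rho'+t\le\delta^{12}$. So part 4 applies to each of the $2s$ links from $x$ to $xr$. Also $\mathbb E\,\mathrm{KL}(\nu|\lambda)\ll\rho P^2N$. Hence (11) and (12) give
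$$\mathbb E\big\langle(g_t(x)g_t(y))_-\big\rangle\ll\delta+\delta^{-20s}(\delta^{-13}\rho P^2)^{1/2}\ll\delta.$$

Fix $\lambda$, $\nu$, $t$ and the fresh times. Both measures are FKG, so every $\tilde q_t(x)$ and $q_t(y)$ is a decreasing function of the independent variables $U_z$. They are therefore positively correlated. The covariance of $\tilde q_t(x)$ and $\tilde q_t(y)$ is at most $\mathrm{Cov}_\nu(x,y)$, and likewise for $q_t$ and $\lambda$. It follows that
$$\mathbb E[g_t(x)g_t(y)]\le\eta(x)\eta(y)+\mathrm{Cov}_\nu(x,y)+\mathrm{Cov}_\lambda(x,y).$$
In particular $(\eta(x)\eta(y))_-\le\mathbb E(g_t(x)g_t(y))_-+\mathrm{Cov}_\nu(x,y)+\mathrm{Cov}_\lambda(x,y)$.

Let $\mathbb E'$ be expectation given $\lambda$ and the positions sampled by time $\rho$. We have $\mathbb E'[\eta(x)\eta(y)+\mathrm{Cov}_\nu(x,y)]=\mathrm{Cov}_\lambda(x,y)$. The functions $\eta(x)_+$ are increasing in the sampled values, so FKG gives
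$$\mathbb E'\eta(x)_+\cdot\mathbb E'\eta(y)_+\le\mathbb E'(\eta(x)\eta(y))_+\le2\,\mathrm{Cov}_\lambda(x,y)+\mathbb E'(g_t(x)g_t(y))_-.$$
Use (14) with $\varphi(x)=\mathbb E'\eta(x)_+=\frac12\mathbb E'|\eta(x)|$, and then (15). In terms of the original samples of $\mu$, the result is
$$\frac1N\sum_{x\in I}\mathbb E\big|q_{\rho(P)}(x)-q_{\rho(2P)}(x)\big|\ll K(P)^{-s/8}.\tag{16}$$

*The sparsest sample.* Let $\nu$ be $\mu$ conditioned on the sample at time $\rho(2P_*)\le m^{50s}$. Apply (7) with $S=\{x\in I:\nu[x]>\mu[x]\}$ and $a\in[m,2m]$, which is possible since $m\ge1/n$. The average of $u(\ell(x)-a)-u(\ell(x))$ over $I$ is at most $a$. So $N^{-1}\sum_{x\in I}\mathbb E|\nu[x]-\mu[x]|\ll m$.

If $P$ is good, so are $2P,4P,\dots,P_*$. Adding (16) over these scales proves (13) for large good $P$ and $t=\rho$. Smaller $t$ follow by Jensen's inequality.

*All large scales are good.* Suppose that $P$ is large and good, but $P/2$ is not good. Then $1/4\le u(\tau)\le3/4$ for $|\tau|\le P^2/4$. For $x\le y$ we have $\mathrm{Cov}_\mu(x,y)=(1-\mu[x])\mu[y]$. Take $I=\{0\le\ell<1\}$. Passing through $xr_1$ in (1) gives $\mathrm{Cov}_\mu(x,xr)\ge1/256$ for $x\in I$, so $\langle\mathrm{Cov}_\mu\rangle\gg1$ by (14). On the other hand,
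$$\mathrm{Cov}_\mu(x,y)\le\mathbb E\,\mathrm{Cov}_\rho(x,y)+\mathbb E\big|q_\rho(x)-\mu[x]\big|,$$
so $\langle\mathrm{Cov}_\mu\rangle=o(1)$ by (13) and (15). This is a contradiction, and downward induction from $P_*$ finishes the proof.

**Proof of part 6:**

We first prove (W) for $K=(\log P)^{1/2}$. We then feed this into part 5 to obtain (W) with a power of $P$.

Let $h=\frac12\log P+1$ and $\mu=\mu_{h,m}$, where $mh\le1$. The points $x$ with $h<\ell(x)\le h+1/2$ form an antichain of size at least $N/3$. Call such a point *free* if $x/p\in D$ for all $p\in\mathcal P$. Let $\gamma$ be the least probability, over these points, of being free. Adding a uniformly random set of free points to $D$ gives a down-set of width $h+1$. So (5) yields
$$F(h+1)-F(h)\ge\gamma/5-2mh^2.\tag{17}$$

For $J\ge1$, let $\mathcal J$ be the set of $\mathcal P$-numbers $j>J$ of the form $ip$, with $i\le J$ and $p$ prime. Suppose that $D$ contains $x/j$ for all $j\in\mathcal J$. Adding the points $x/i$, for $\mathcal P$-numbers $2\le i\le J$, then gives a down-set in which $x$ is free. This map is at most $2^J$ to one, and it changes weights by a factor of at most $e^J$. By FKG,
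$$-\log\gamma\le2J+\sum_{j\in\mathcal J}\psi(j),\qquad\text{where }\psi(j)=-\log u(h+1-\log j).\tag{18}$$
Here $\psi(j)=0$ for $j>e^{2h+2}$. With $J=e^{h+1}$, the symmetry of $u$ gives
$$-\log\gamma\le2e^{h+1}+2\sum_{e^{h+1}<j\le e^{2h+2}}u(\log j-h-1).\tag{19}$$

First take $m=0$. If $u(h-3\log h)\le e^{-4h}$, then (19) gives $-\log\gamma\ll P/h^3$.

Otherwise use (18) with $J=eh^3$. Every term is then at most $4h$, so the terms with $j\le e^{h+3}$ contribute $O(he^h)$. The function $-\log u$ is convex along progressions of heights with difference $\ell(2)$. It vanishes at heights below $-h$ and is at most $\log2$ at heights up to $0$. Hence the remaining nonzero terms satisfy $\psi(j)\ll h^{-1}\log(e^{2h+3}/j)$. Since $\sum_{p\le v}\log(v/p)\ll v/\log v$, they contribute
$$\ll\frac1h\sum_{i\le J}\ \sum_{p\le e^{2h+3}/i}\log\frac{e^{2h+3}}{ip}\ll\sum_{i\le J}\frac P{ih^2}\ll\frac{P\log h}{h^2}.$$
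In both cases $-\log\gamma=o(P/(\log P)^{3/2})$. By (17), (W) holds with $K=(\log P)^{1/2}$.

Now apply part 5 with this $K$, taking $s=32$, $P_*=P/8$ and $b=h$. Thus $m=\exp(-P_*/(\log P_*)^{5/4})$. Some absolute constant is a good scale. So by (6), $u(\tau)\le e^{-\kappa\tau}$ for $\tau\ge0$, with an absolute constant $0<\kappa\le1/2$. Then (19) gives $-\log\gamma\ll P^{1-\kappa/2}$, and the term $2mh^2$ in (17) is negligible. Hence (W) holds with $K=P^\theta$, where $\theta=\kappa/3$.

**Proof of part 7:**

For the rest of the proof, $K=P^\theta$, $P_*$ is the largest power of two up to $\log n$, $b=2P_*$, and $m=\delta(P_*)$. We prove the following.

> Fix $s\ge1$ and let $P\le P_*$ be large. Let $r>1$ be a ratio of two products of $s$ primes up to $P$, with $\ell(r)\le1$. For every measure $\nu$ and every window $I$,
> $$\#\{x\in I:\nu[xr]>\nu[x]+P^{-s}\}\le\exp(P^{1-\theta/2})\,\mathrm{KL}(\nu|\mu).\tag{20}$$

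Call the points counted here *exceptional*. The idea is that at each of them $\nu$ crosses some shift of $\mu$.

Note that $\ell(r)\ge P^{-s}-s/n\ge P^{-s}/2$. Apply part 5 with a sufficiently large integer in place of $s$. This gives $\rho=\delta^{O(1)}\le\delta^{12}$ such that the left side of (13) is at most $P^{-4s}$ for $t\le\rho$.

Write $I=\{a_0\le\ell<a_0+1\}$. Choose $\sigma\in(0,1)$ uniformly, and let $\tau$ be the largest element of $\frac1n\mathbb Z$ with $u(\tau)\ge\sigma$. Choose $a$ uniformly in $[a_0-\tau,a_0-\tau+2)\cap\frac1n\mathbb Z$, and $t$ uniformly in $[0,\rho]$. Run part 3 with $\lambda=\mu$ and $\lambda'=\mu^a$.

Let $x$ be exceptional. Whatever $\sigma$ is, we have $\mu^a[x]\ge\sigma>\mu^a[xr]$ with probability $\ell(r)/2$. On this event,
$$\min\big((\sigma-\tilde q_t(x))_+,(\tilde q_t(xr)-\sigma)_+\big)\le\min\big(g_t(x)_-,g_t(xr)_+\big)+\sum_{z\in\{x,xr\}}\big|q_t(z)-\mu^a[z]\big|.$$
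The law of $\tilde q_t$ does not depend on $\sigma$ or $a$. The integral of the left side over $\sigma$ is $\frac14(\tilde q_t(xr)-\tilde q_t(x))_+^2$, whose mean is at least $P^{-2s}/4$.

By translation invariance, averaging over $a$ amounts to averaging over two windows. So the last sum has mean at most $2P^{-4s}$, and
$$\mathbb E\min\big(g_t(x)_-,g_t(xr)_+\big)\gg P^{-3s}.$$
By part 4 and the same averaging, the $2s$ links from $x$ to $xr$ are all present with probability $1-O(\delta)$. Hence (12) gives $\mathbb E[\hat e_t(x)^2+\hat e_t(xr)^2]\ge\delta^{41s}$.

Summing over exceptional $x$ and using (11), we find that there are at most $4\delta^{-41s}\rho^{-1}\mathrm{KL}(\nu|\mu)$ of them. Since $\log(1/\delta)=P^{1-\theta/2}/\log P$, this proves (20).

**Proof of part 8:**

Put $L=\lfloor\frac\epsilon3\log\log n\rfloor$. We use (20) twice. The first use shows that the model hardly notices a wall at height $L$:
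$$u(L)\le\exp(-e^{L/12}).\tag{21}$$

Suppose that (21) fails. Let $\nu$ be $\mu$ conditioned to contain a fixed point $x_0$ of height $L$, so that $\mathrm{KL}(\nu|\mu)\le e^{L/12}$. Put $\beta=1-\theta/4$, and let $P_1$ be the largest power of two with $P_1^\beta\le L/3$. Then $\mathrm{KL}(\nu|\mu)\le\exp(P_1^\beta/2)$.

For $P=P_1,2P_1,\dots,P_*$ we construct a set $A_P$ of at least $\exp(P^\beta)$ points, all satisfying
$$\nu[x]\ge3/4,\qquad L/2-2\le\ell(x)\le L/2.$$
Start with $A_{P_1}=\{x_0/j:e^{L/2}<j\le2e^{L/2}\}$. Its points have $\nu[x]=1$ and heights in $[L/2-1,L/2]$.

Given $A_P$, let $l=\lceil4P^\beta\rceil$, and pair off consecutive primes in $(P/2,P]$. The heights of the resulting ratios add up to at most $1$. So we can choose $l$ of these ratios $r_1,\dots,r_l>1$ with total height $O(P^{-\theta/4}\log P)$.

For $x\in A_P$ and a subset of these ratios, divide $x$ successively by the members of the subset. Call this path *safe* if no step lands on a point that is exceptional for the ratio just used, with $s=1$. By (20), for each subset the number of unsafe starting points is
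$$O\big(l\exp(P^{1-\theta/2}+P^\beta/2)\big)\le|A_P|/2.$$
So some $x$ has at least $2^{l-1}\ge\exp((2P)^\beta)$ safe paths. Their endpoints are distinct, and we let them form $A_{2P}$. This step loses $O(P^{-\theta/4}\log P)$ in both height and probability. The losses over all scales add up to $o(1)$, so the construction goes through.

Now (7), with $S=A_{P_*}$ and $a=1$, gives
$$\tfrac14\exp(P_*^\beta)\le\mathrm{KL}(\nu|\mu)/m\le\exp\big(P_*^\beta/2+P_*^{1-\theta/2}\big).$$
This is false for large $n$, which proves (21).

The second use of (20) shows that supports placed far apart hold the surface up. Let $P$ be the largest power of two up to $e^{L/24}$. Then $u(L)$ and $m$ are both at most $e^{-P^2}$. Since $P$ exceeds a fixed positive power of $\log n$, there is an $s=s(\epsilon)$ with $\binom{\pi(P)}s\ge M^3$. In particular $P^{-s}\le M^{-3}$.

By the pigeonhole principle, two products of $s$ distinct primes up to $P$ have a ratio $r>1$ with $\ell(r)\le1/M$. Let $p$ be a prime with exponent $1$ in $r$. Let $\Pi$ be the set of points of $G$ whose $p$-coordinate is divisible by $M$.

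Let $\nu$ be uniform on the down-sets of width $b$ that contain no point above height $L$ and contain every point of $\Pi$ below height $-L$. These include all down-sets of width $L$. By (5), and by (8) with $B=\{\ell<-L\}$ and $B'=\{\ell\le L\}$,
$$\mathrm{KL}(\nu|\mu)\le H(\mu)-NF(L)+2mb^2N\le O\big(\sqrt{b\,u(L)}+mb^2\big)N\le e^{-P}N.$$
So by (20), each window has at most $N/M^2$ exceptional points for $r$.

Let $T$ and $j$ be as in $(*)$. Choose $z$ uniformly in the window starting at height $L-\log T$, and put
$$Q=\{zi: i\text{ a }\mathcal P\text{-number},\ \ell(zi)\le L\}.$$
Every $i$ occurring here is at most $T$, so its exponents are at most $2\log n$. Thus $zi\mapsto i$ is an order isomorphism from $Q$ to a down-set of the $\mathcal P$-numbers up to $T$. Also $Q$ misses $\Pi$ with probability $1-O(\log n/M)$. With probability at least $1-1/M$, none of the points $zj,zjr,\dots,zjr^{M-1}$ is exceptional. Fix a $z$ with both properties.

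These $M$ points have height at most $L+3-\epsilon\log\log n<-L$. One of them lies in $\Pi$, and so has $\nu$-probability $1$. Walking back from it to $zj$ gives
$$\nu[zj]\ge1-MP^{-s}\ge1/2.$$

Finally, condition $\nu$ on the part of $D$ outside $Q$. No point of $Q$ is forced into $D$. Indeed, $Q$ misses $\Pi$, lies above height $-b$, and contains every point of height at most $L$ that is above one of its points. So $D\cap Q$ is a uniform down-set of some down-closed part of $Q$. Under our isomorphism, this is the random down-set of $(*)$ conditioned on a decreasing event. By FKG, removing that conditioning can only make $j\in D$ more likely. Hence $\mathbb P(j\in D)\ge\nu[zj]\ge1/2$. This proves $(*)$, and with it the theorem. $\blacksquare$

&nbsp;

We do not know whether $f(n)/\alpha^n$ stays between two positive constants. By (c), the primes up to about $\log n$ cannot be ignored. Part 1 bounds the contribution of each smooth number trivially, and there are $\exp(\Theta(\log n/\log\log n))$ integers up to $n$ composed of those primes. To get a bounded error by this route one would need the coefficients $\phi^*(d)$ to decay. Part (c) also shows that the products $\alpha_k$ approach $\alpha$ almost exponentially fast, but it gives no closed form for $\alpha$.

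**References**

[1] Cameron, P. J.; Erdős, P. *On the number of sets of integers with various properties*, Number theory (Banff, AB, 1988), 61–79, de Gruyter, Berlin, 1990.

[2] Angelo, R. *A Cameron and Erdős conjecture on counting primitive sets*, Integers 18 (2018), A25.

[3] Liu, H.; Pach, P. P.; Palincza, R. *The number of maximum primitive sets of integers*, arXiv:1805.06341.

[4] McNew, N. *Counting primitive subsets and other statistics of the divisor graph of $\{1,2,\dots,n\}$*, European J. Combin. 92 (2021); arXiv:1808.04923.

[5] Davis, D. *Forbidden subgraphs in divisor graphs and an Erdős divisibility problem*, arXiv:2604.17613.

[6] Ahlswede, R.; Daykin, D. E. *An inequality for the weights of two families of sets, their unions and intersections*, Z. Wahrsch. Verw. Gebiete 43 (1978), 183–185.

[7] Sheffield, S. *Random surfaces*, Astérisque 304 (2005).

[8] Gozlan, N.; Roberto, C.; Samson, P.-M.; Tetali, P. *Transport proofs of some discrete variants of the Prékopa–Leindler inequality*, arXiv:1905.04038.

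[9] Hutchcroft, T. *Locality of the critical probability for transitive graphs of exponential growth*, arXiv:1808.08940.

[10] Hermon, J.; Hutchcroft, T. *No percolation at criticality on certain groups of intermediate growth*, arXiv:1809.11112.

[11] Montanari, A. *Estimating random variables from random sparse observations*, European Trans. Telecomm. 19 (2008), 385–403.

[12] Caffarelli, L. A.; de la Llave, R. *Planelike minimizers in periodic media*, Comm. Pure Appl. Math. 54 (2001), 1403–1441.
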